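\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\renewcommand{\phi}{\varphi}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HI}{{\operatorname{HI}}}
\newcommand{\NST}{{\operatorname{NST}}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
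\newcommand{\cl}{\operatorname{cl}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\Trd}{\operatorname{Trd}}

\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\tto}{\dashrightarrow}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\newtheorem{qn}{Question}

\newcounter{spec}
\newenvironment{thlist}{\begin{list}{\rm{(\roman{spec})}}%
{\usecounter{spec}\labelwidth=20pt\itemindent=0pt\labelsep=10pt}}%
{\end{list}}%

\begin{document}
\title{Semi-abelian varieties as birational motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend Kahn's Yoneda-type theorem on $R$-equivalence from tori to all semi-abelian
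varieties over any field. In characteristic $0$, we also determine all morphisms between
their birational motives.
\end{abstract}
\maketitle

\tableofcontents

\section{Main results}

Let $G,G'$ be semi-abelian varieties over a field $k$. By an \emph{operation}
$f:G/R\to G'/R$ we mean a family of homomorphisms
\[f_K:G(K)/R\to G'(K)/R\]
between groups of $R$-equivalence classes, indexed by the function fields (finitely generated
extensions) $K/k$ and compatible with $k$-embeddings.

Suppose that $k$ is perfect, that $G$ is a torus and that $f$ also commutes with
specialisations. Kahn \cite[Th. 2]{kahn} proved that $f$ is then induced by a homomorphism
$\tilde G\to G'$, where $\tilde G$ is an extension of $G$ by a permutation torus, and that a
surjective $f$ comes from a split surjection between such extensions. He asked whether the
underlying statements on rational maps survive when $G$ is not a torus, and checked this when
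its abelian part is an elliptic curve \cite[Question 1, Prop. 4]{kahn}. He also asked for the
morphisms between the associated sheaves and birational motives, if only for tori
\cite[Question 2]{kahn}. This note treats arbitrary $G$ and $G'$.

For this we need more extensions. A torus $H$ is \emph{$R$-trivial} if $H(K)/R=0$ for all $K$.
A homomorphism $\pi:\tilde G\to G$ is \emph{admissible} if it makes $\tilde G$ an extension of
$G$ by an $R$-trivial torus and has a rational section. Extensions by permutation tori are
admissible. An admissible $\pi$ is bijective on $R$-equivalence classes (Lemma \ref{l2}), so a
\emph{fraction}
\[G\overset{\pi}{\longleftarrow}\tilde G\by{\phi}G'\qquad(\pi\text{ admissible, }\phi\text{ a homomorphism})\]
induces an operation.

Let $N(G)$ be the geometric N\'eron--Severi group of the abelian part of $G$, viewed as a Galois
lattice. We call $G$ \emph{unobstructed} if the torus with cocharacter group $N(G)$ is
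$R$-trivial. This holds if $G$ is a torus, and more generally if Galois acts on $N(G)$ through
a group with cyclic Sylow subgroups \cite[p. 200, Cor. 3]{cts}.

\begin{thm}\label{t1} Let $k$ be any field and let $f:G/R\to G'/R$ be an operation.\\
a) The conditions below are equivalent, and they hold if $G$ is unobstructed:
\begin{thlist}
\item $f$ is induced by a fraction;
\item $f$ commutes with the norms of all finite extensions;
\item $f$ commutes with the norms of separable quadratic extensions.
\end{thlist}
b) The operation $2f$ is always induced by a fraction in which $\Ker\pi$ is a permutation
torus.\\
c) Let $f$ be as in a). Then all $f_K$ are bijective if and only if $f$ is induced by a fraction
in which $\phi$ is admissible too. If all $f_K$ are surjective, some fraction $f'$ satisfies
$ff'=2$. If $G'$ is unobstructed, all $f_K$ are surjective if and only if $f$ is induced by a
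split surjection between admissible extensions of $G$ and $G'$.
\end{thm}

This is proved in Section \ref{s2}; see Remark \ref{r1} for the comparison with Kahn's theorem.

Suppose now $k$ perfect, of exponential characteristic $p$. Let $\DM_-^\eff$ be Voevodsky's
category of effective motivic complexes and $\HI$ its heart \cite{voetri}. The sheaf $G\in\HI$
has a birational motive $\nu_{\le0}G[0]$, abbreviated to $\nu G$, and $H_0(\nu G)=G/R$
\cite[Th. 1]{kahn}. Let $\sS$ be the category of semi-abelian varieties with the admissible
homomorphisms inverted.

\begin{thm}\label{t2} a) Every morphism of $\sS$ is a fraction, and $\nu$ induces a faithful
functor $\sS\to\DM_-^\eff$. A homomorphism $\phi$ satisfies $\nu\phi=0$ if and only if $\phi\pi$
factors through a permutation torus for some admissible $\pi$.\\
b) $\Hom_\HI(G/R,G'/R)$ is the group of operations which commute with norms. The map
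$\Hom_\sS(G,G')\to\Hom_\HI(G/R,G'/R)$ is onto. Its kernel is killed by $2$, and is $0$ if $G$
is unobstructed.\\
c) In characteristic $0$, the functor $\sS\to\DM_-^\eff$ is fully faithful. In general, if the
finite Galois extension $E/k$ splits the toric part of $G'$, the cokernel of
\[\Hom_\sS(G,G')\hookrightarrow\Hom_{\DM_-^\eff}(\nu G,\nu G')\]
is killed by the $p$-part of $[E:k]$.
\end{thm}

The proof occupies Section \ref{s3}. This answers \cite[Question 2]{kahn}, except for a possible
$p$-primary cokernel in c), which I have not been able to exclude.

\begin{cor} In characteristic $0$, if $G$ is unobstructed (for example a torus), the groups
$\Hom_\sS(G,G')$, $\Hom_{\DM_-^\eff}(\nu G,\nu G')$ and $\Hom_\HI(G/R,G'/R)$ all coincide with
the group of operations.\qed
\end{cor}

Each of the differences between Theorem \ref{t1} and the toric statement is forced:

\begin{thm}\label{t3} Over a suitable function field $k$ over $\C$, there are an abelian surface
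$A$ and an abelian fourfold $C$ with the following properties.\\
a) For some admissible $G\to A$, the inverse operation $A\to G/R$ is not induced by any fraction
in which $\Ker\pi$ is a permutation torus.\\
b) For some $3$-dimensional torus $T$, there is an operation $A\to T/R$ which does not commute
with norms.\\
c) For some extension $G$ of $C$ by a torus, $G(K)/R\to C(K)$ is onto for all $K$, but this
operation has no right inverse commuting with norms.
\end{thm}

See Section \ref{s4}. The value of the operation in b) at the generic point is represented by a
rational map $A\tto T$, which answers \cite[Question 1]{kahn} in the negative.

\subsection*{Sources} Flasque resolutions and their use with divisors are due to
Colliot-Th\'el\`ene and Sansuc \cite{cts,cts2}. Evaluating $f$ at the generic point and turning
the result into a homomorphism is Kahn's strategy. The resolution of $G$ by iterated symmetric
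powers in \S\ref{ssfull} was used by Molokov and Vologodsky \cite{mv} in their study of weight
zero motivic cohomology. The way contractibility and rationality are combined in Proposition
\ref{p2} goes back to Voevodsky \cite{voeslice}. The cohomology class behind Theorem \ref{t3} a)
and c) is that of Poonen and Stoll \cite{ps}.

\section{Proof of Theorem \ref{t1}}\label{s2}

Let $k_s$ be a separable closure of $k$, with Galois group $\Gamma$, and write
$X_s=X\otimes_kk_s$. Group laws are written additively, maps of Galois modules are equivariant,
and $\hat H$ is the character group of a torus $H$. The toric parts of $G,G'$ are $T,T'$.

\subsection{Lemmas on torsors} For each torus $H$ choose a flasque resolution
\[0\to S_H\to P_H\to H\to0,\]
with $P_H$ a permutation torus and $\hat S_H$ flasque. An \emph{invertible} lattice is a direct
summand of a permutation lattice. A point is \emph{$R$-trivial} if it is $R$-equivalent to $0$.
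We use the following facts.
\begin{itemize}
\item The $R$-trivial points of $H(K)$ form the image of $P_H(K)$, whence $H(K)/R=H^1(K,S_H)$
\cite[p. 199, Th. 2]{cts}. The $R$-trivial points of $G(K)$ are those of $T(K)$
\cite[Lemma 1]{kahn}.
\item $H$ is $R$-trivial if and only if $\hat S_H$ is invertible \cite[Prop. 7.4]{cts2}.
\item $\Ext^1_\Gamma(\hat S,M)=0$ if $\hat S$ is flasque and $M$ is a direct sum of invertible
lattices \cite[p. 182, Lemme 9]{cts}. So any map from $\hat H$ to such an $M$ extends to
$\hat P_H$.
\end{itemize}
For $\hat S$ flasque, let $[\hat S,M]$ be the quotient of $\Hom_\Gamma(\hat S,M)$ by the maps
which factor through a permutation lattice. By the last fact it is the cokernel of
$\Hom_\Gamma(\hat P_S,M)\to\Hom_\Gamma(\hat S,M)$, and
\begin{equation}\label{eq1}
[\hat S,M_0/M_1]=0\quad\text{for $M_0$ permutation and $M_1$ invertible.}
\end{equation}

Let $X$ be smooth and connected. The module $\Div(X_s)$ is a direct sum of permutation lattices.
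A rational section $u$ of an $H$-torsor $Y\to X$ has a divisor $\dv(u):\hat H\to\Div(X_s)$,
outside whose support it is regular. Pairs $(Y,u)$ are classified by such maps. The induced map
$\hat H\to\Pic(X_s)$ is the \emph{type} of $Y$.

\begin{lemma}\label{l1} Let $(Y,u)$ be as above, and let $x\in X$.\\
a) $Y$ is induced from a $P_H$-torsor, hence is trivial over any semi-local $X$-scheme. There is
an $R$-trivial $w\in H(k(X))$ such that $u-w$ is regular at $x$.\\
b) Let $u\in H(k(X))$. Any extension of $\dv(u)$ to $\hat P_H$ induces a map
$\hat S_H\to\Pic(X_s)$. Up to sign, this is the type of an $S_H$-torsor on $X$ whose generic
fibre is the class of $u$ in $H(k(X))/R$.\\
c) If $w\in H(k(X))$ is $R$-trivial and regular at $x$, it lifts to $P_H(\sO_{X,x})$; in
particular $w(x)$ is $R$-trivial.
\end{lemma}

\begin{proof} An extension of $\dv(u)$ to $\hat P_H$ defines a $P_H$-torsor with rational section
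$(Y',u')$ inducing $(Y,u)$. For a), use Hilbert 90 and compare $u'$ with a section of $Y'$
regular at $x$. For b), take the inverse image in $Y'$ of the zero section of $Y=X\times H$. For
c), apply a) to the $S_H$-torsor $w^*P_H$ near $x$.
\end{proof}

\begin{lemma}\label{l2} If an extension $\pi:\tilde G\to G$ by a torus $H$ has a rational
section, the sequence
\[0\to H(K)/R\to\tilde G(K)/R\to G(K)/R\to0\]
is exact for all $K$. Admissible homomorphisms are stable under base change and composition.
\end{lemma}

\begin{proof} Let $\sO$ be the semi-local ring of $\A^1_K$ at $\{0,1\}$. The $R$-trivial points
are the differences $\gamma(1)-\gamma(0)$, with $\gamma$ an $\sO$-point. By Lemma \ref{l1} a),
$\pi$ is onto on $K$-points and on $\sO$-points, which gives exactness in the middle and on the
right. Let $u$ be a section regular at $0$. If $\gamma\in\tilde G(\sO)$ has $\gamma(0)=0$ and
$\gamma(1)\in H(K)$, then $\gamma-u\pi\gamma\in H(\sO)$ shows that $\gamma(1)$ is $R$-trivial in
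$H(K)$.

A base change or composite of admissible maps is onto on points over all fields, so it has a
rational section. The kernel of a composite is an extension of two $R$-trivial tori with a
rational section, so it is $R$-trivial by the exact sequence.
\end{proof}

\begin{lemma}\label{l3} An operation $f:G/R\to G'/R$ which kills the generic point $\eta$ of $G$
is $0$.
\end{lemma}

\begin{proof} Let $g\in G(K)$. The points $\eta$ and $g+\eta$ of $G(K(G))$ both come from $\eta$
by embeddings $k(G)\to K(G)$. So $f(g)$ vanishes over $K(G)$, hence over $K$ by Lemma
\ref{l1} c) at the origin of $G_K$.
\end{proof}

\subsection{The N\'eron--Severi obstruction} We may assume $G\ne0$. Let $A=G/T$ and $N=N(G)$.
The map $\Pic(A_s)\to\Pic(G_s)$ is onto, with kernel contained in $\Pic^0(A_s)$ (see the proof
of \cite[Lemma 4]{kahn}). If $\sD=\sD(G)$ is the group of divisors on $G_s$ whose support avoids
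$0$, we get an exact sequence
\[0\to\sD^0\to\sD\by{\cl}N\to0.\]

Call a rational map \emph{pointed} if it is regular at $0$ with value $0$. A pointed morphism of
semi-abelian varieties is a homomorphism \cite[Lemma 3]{kahn}. Let $(x,y)$ be the generic point
of $G\times G$, let $L_2=k(G\times G)$, and let $K_2\subset L_2$ be the field of symmetric
functions. The extension $L_2/K_2$ is separable quadratic, and the norm of $x$ is $x+y$.

\begin{lemma}\label{l4} a) Let $(G_d,s_d)$ be the torsor with rational section defined by
$d:\hat H\to\sD^0$. With origin $s_d(0)$, $G_d$ is a semi-abelian variety, extension of $G$ by
$H$.\\
b) Let $u:G\tto G'$ be a rational map and $H\subseteq G'$ a subtorus such that $u$ induces a
morphism $\bar u:G\to G'/H$; for instance $H=T'$. If $u(x+y)-u(x)-u(y)$ is an $R$-trivial point
of $H(L_2)$, then $u$ differs from a pointed map by an $R$-trivial point of $H(k(G))$.\\
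c) Let $u,H$ be as in the first sentence of b), with $u$ pointed. As a section of the $H$-torsor
$\bar u^*G'$, $u$ has a divisor $d:\hat H\to\sD^0$. If $d=d_1\hat\tau$ with $\tau:H_1\to H$ and
$d_1:\hat H_1\to\sD^0$, then $u=\phi s_{d_1}$ for a homomorphism $\phi:G_{d_1}\to G'$ which
extends $\tau$ and covers $\bar u$.
\end{lemma}

\begin{proof} a) Over $k_s$, $G_d$ is a product of $\G_m$-torsors coming from $\Pic^0(A_s)$, so
it is a group extension by the Barsotti--Weil formula. The group law is determined by the
origin, hence descends to $k$.

b) The torus $T'$ qualifies because rational maps from $G$ to abelian varieties are morphisms.
By Lemma \ref{l1} a) we may assume $u$ regular at $0$. Then $u(0)$ is $R$-trivial in $H(k)$ by
Lemma \ref{l1} c), and we subtract it.

c) The torsor $\bar u^*G'$ is a group extension, so $\cl\circ d=0$. The equality $d=d_1\hat\tau$
gives a $\tau$-equivariant map $G_{d_1}\to\bar u^*G'$ carrying $s_{d_1}$ to $u$. It is pointed,
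hence a homomorphism.
\end{proof}

To $d:\hat H\to\sD^0$ we attach two invariants. The first is
\[\theta(d)=s_d(x+y)-s_d(x)-s_d(y)\in H(K_2).\]
In Lemma \ref{l4} c), it equals $u(x+y)-u(x)-u(y)$. For the second, extend $d$ to
$\tilde d:\hat P_H\to\sD$. Then $\cl\circ\tilde d$ factors through $\hat S_H$, and its class
\[\lambda(d)\in[\hat S_H,N]\]
does not depend on $\tilde d$.

\begin{prop}\label{p1} a) The conditions below are equivalent, and they hold if $G$ is
unobstructed:
\begin{thlist}
\item $d$ factors through a map $d_1:\hat H_1\to\sD^0$ with $H_1$ an $R$-trivial torus;
\item $\theta(d)$ is $R$-trivial in $H(K_2)$;
\item $\lambda(d)=0$.
\end{thlist}
b) The map $d-[-1]^*d$ always extends to a map $\hat P_H\to\sD^0$.
\end{prop}

\begin{proof} a) (i) $\Rightarrow$ (ii), as $\theta(d)$ is the image of
$\theta(d_1)\in H_1(K_2)$.

(ii) $\Rightarrow$ (iii). The group $\sD_2$ of symmetric divisors on $G_s\times G_s$ is a direct
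sum of permutation lattices. Such a divisor has a class in $\NS(A_s\times A_s)$, which defines a
symmetric homomorphism from $A_s$ to its dual. The symmetric homomorphisms form the group $N$
\cite[\S20, Th. 2 and \S23, Th. 3]{mumford}. This gives $\beta:\sD_2\to N$, zero on principal
divisors, such that
\begin{equation}\label{eq2}
\beta\Delta=\cl,\qquad\text{where }\Delta=(p_1+p_2)^*-p_1^*-p_2^*:\sD\to\sD_2.
\end{equation}
On $G\times G$, the divisor of $\theta(d)$ is $\Delta d$. If $w\in P_H(K_2)$ lifts $\theta(d)$,
then $\Delta\tilde d-\dv(w)$ vanishes on $\hat H$ and yields a map $\hat S_H\to\sD_2$. Its
composite with $\beta$ represents $\lambda(d)$, which is therefore $0$.

(iii) $\Rightarrow$ (i). Write $\cl\circ\tilde d=\mu r$, where $r:\hat P_H\to\hat Q$ kills
$\hat H$, $\hat Q$ is a permutation lattice and $\mu:\hat Q\to N$. Let $r':\hat P'\to\hat Q$ be
a surjection from a free module over the group ring of a finite quotient of $\Gamma$. If this
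quotient is large enough, $\mu r'$ lifts to $d':\hat P'\to\sD$. Put
\[\hat H_1=\Ker\big((r,r'):\hat P_H\oplus\hat P'\to\hat Q\big).\]
This lattice contains $\hat H$, and $(\tilde d,d')$ maps it to $\sD^0$. The torus
$H_1=(P_H\times P')/Q$ is $R$-trivial.

If $G$ is unobstructed, $N$ is the quotient of a permutation lattice by an invertible one, so
(iii) holds by \eqref{eq1}.

b) Take $\tilde d-[-1]^*\tilde d$, noting that $[-1]^*$ is the identity on $N$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{t1}] By Lemma \ref{l4} b), $f(\eta)$ is represented by a
pointed map $u:G\tto G'$. Let $d:\hat T'\to\sD^0$ be its divisor.

a) Homomorphisms commute with norms, so (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). The points
$x\in G(L_2)$ and $x+y\in G(K_2)$ come from $\eta$ by field embeddings. Hence the class of
$\theta(d)$ in $G'(K_2)/R$ is
\begin{equation}\label{eq3}
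f(N_{L_2/K_2}x)-N_{L_2/K_2}f(x).
\end{equation}
If (iii) holds, or if $G$ is unobstructed, Proposition \ref{p1} and Lemma \ref{l4} c) give
$u=\phi s_{d_1}$ with $G_{d_1}\to G$ admissible. This fraction agrees with $f$ at $\eta$, hence
everywhere by Lemma \ref{l3}.

b) The pointed map $u-u\circ[-1]$ represents $2f(\eta)$ and has divisor $d-[-1]^*d$. Conclude in
the same way, using Proposition \ref{p1} b).

c) The two ``if'' statements follow from Lemma \ref{l2}. Suppose all $f_K$ surjective. We may
assume that $f$ is induced by $\phi:G\to G'$. After replacing $G$ by $G\times P_{T'}$, $\phi$ is
onto on $K$-points for all $K$, so it has a rational section $v$. Choose an $R$-trivial
$w\in T(k(G'))$ with $v-w$ regular at $0$. Then $\phi w$ is regular at $0$ and lifts to
$w'\in P_{T'}(\sO_{G',0})$ by Lemma \ref{l1} c). Replacing $v$ by $v-w+w'$ and subtracting its
value at $0$, we may assume that the section $v$ is pointed.

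If $U$ is the domain of $v$, then $\phi^{-1}(U)\simeq\Ker\phi\times U$. So $\Ker\phi$ is smooth
and connected, hence semi-abelian; let $H$ be its toric part. Since $G/H\to G'\times A$ is finite
and $G'$ is normal, $v$ induces a morphism $G'\to G/H$.

Applying Proposition \ref{p1} b) and Lemma \ref{l4} c) to $v-v\circ[-1]$, we get an admissible
$\pi':\tilde G'\to G'$ and $\psi:\tilde G'\to G$ with $\phi\psi=2\pi'$. If $G'$ is unobstructed,
Proposition \ref{p1} a) applies to $v$ itself and gives $\phi\psi=\pi'$ instead. Then
$G\times_{G'}\tilde G'$ is admissible over $G$, and its projection to $\tilde G'$ is split by
$(\psi,1)$.

Finally, suppose all $f_K$ bijective. The generic point of $\Ker\phi$ is $R$-trivial in $G$, so
$\Ker\phi=H$. This torus is $R$-trivial by Lemma \ref{l2}, and $\phi$ is admissible.
\end{proof}

\begin{rk}\label{r1} For a torus we have $\sD^0=\sD$, so one may take $H_1=P_H$ in Proposition
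\ref{p1}. Thus, when $G$ is a torus, the extensions constructed for a) and for the surjectivity
statement of c) have permutation kernels, and one recovers \cite[Th. 2]{kahn}.
\end{rk}

\section{Proof of Theorem \ref{t2}}\label{s3}

Here $k$ is perfect. We write $\Ext$ for extension groups in the category $\NST$ of Nisnevich
sheaves with transfers. A sheaf in $\HI$ is \emph{birational} if it inverts dense open
immersions. Such a sheaf has no higher Nisnevich cohomology on smooth schemes, and $\nu$ is left
adjoint to the inclusion of the complexes with birational homology sheaves \cite{ks}.

By \cite[Th. 1 and Lemma 2]{kahn}, $H_0(\nu G)=G/R$ is the sheaf $\Coker(P_T\to G)$, each
$H_n(\nu G)$ with $n>0$ is of the form $H/R$ for a torus $H$, and $\nu$ kills invertible tori.
An extension by a torus which has a rational section is exact in $\NST$, by Lemma \ref{l1} a).
So $\nu$ kills $R$-trivial tori and inverts admissible homomorphisms.

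\subsection{Faithfulness} Write $P=P_{T'}$ and $S=S_{T'}$. The complex $[P\to G']$ has homology
$S$ in degree $1$ and $G'/R$ in degree $0$. Applying $\nu$ gives an exact triangle
$\nu S[1]\to\nu G'\to G'/R$, hence an exact sequence
\begin{equation}\label{eq4}
0\to\Hom(G,\nu S[1])\by{\iota}\Hom(\nu G,\nu G')\to\Hom_\HI(G/R,G'/R).
\end{equation}

\begin{lemma}\label{l5} Let $G_1$ be an extension of $G$ by $S$ with a rational section, and
$[G_1]$ its class in $\Hom(G,\nu S[1])$. Then $\iota[G_1]$ is induced by a fraction. If
$G_1=G\times_{T'}P$ for a homomorphism $\phi:G\to T'$, then $\iota[G_1]=\pm\nu\phi$.
\end{lemma}

\begin{proof} In the second case, consider the two maps of complexes $[S\to G_1]\to[P\to G']$
given respectively by $S\subset P$ in degree $1$ and by $\phi$ in degree $0$. Their sum is
null-homotopic, via the projection $G_1\to P$. The general case reduces to this one by pulling
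back to the admissible extension $(G_1\times P)/S$ of $G$, which maps to $P/S=T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} a) and b)] Suppose that $\phi:G\to G'$ induces the zero
operation. Then $\phi(\eta)$ is $R$-trivial, so $\phi$ lands in $T'$ and $G_1=G\times_{T'}P$ has
a rational section. We may choose a pointed one, $u$; let $d:\hat S\to\sD^0$ be its divisor. If
$d$ satisfies the conditions of Proposition \ref{p1} a), some admissible $\pi$ lifts to $G_1$ by
Lemma \ref{l4} c), and $\phi\pi$ factors through $P$. This is the case if $G$ is unobstructed.
For any $G$, using $u-u\circ[-1]$ shows that some $2\phi\pi$ factors through $P$.

Suppose now $\nu\phi=0$. By Lemma \ref{l5} and \eqref{eq4} we have $[G_1]=0$, so the extension
\[0\to S/R\to\Coker(P_S\to G_1)\to G\to0\]
has a section $\sigma$ in $\HI$. By Lemma \ref{l4} b), we may choose $u$ so as to represent
$\sigma(\eta)$. As $\sigma$ commutes with norms, $\theta(d)$ is $R$-trivial in $S(K_2)$, as in
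\eqref{eq3}. So some $\phi\pi$ factors through $P$. The converse is clear.

By Lemma \ref{l2}, every morphism of $\sS$ is a fraction, and two fractions have a common
denominator. Two homomorphisms $G\to G'$ whose difference factors through a permutation torus
$Q$ are equal in $\sS$: indeed they are the composites of one map $G\times Q\to G'$ with two
sections of the admissible map $G\times Q\to G$. This proves a).

A morphism of birational sheaves is determined by its values on function fields, and commutes
with norms. So b) follows from Theorem \ref{t1} a) and the first paragraph.
\end{proof}

\subsection{Symmetric powers} Fix a prime $\ell\ne p$. Consider a rooted tree of height $h$ in
which each vertex of depth $<h$ has $\ell$ cyclically ordered children. Let $\Omega$ be its set
of leaves, and $W$ its group of automorphisms respecting the cyclic orders. This is a Sylow
$\ell$-subgroup of the symmetric group of $\Omega$. Call a subgroup of $W$ \emph{special} if it
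is the stabiliser of a colouring of $\Omega$.

\begin{lemma}\label{l6} Assume $\mu_\ell\subset k$. Let $D\subseteq W$ act on an extension $L/k$
with special kernel $I$. Let $D$ act semi-linearly on a finite dimensional $L$-vector space $M$,
the action on $L(M)$ being faithful. Then $L(M)^D$ is stably rational over $L^D$.
\end{lemma}

\begin{proof} We use the no-name lemma: if a finite group $D'$ acts faithfully on a field $L'$
and semi-linearly on a vector space $M'$, then $L'(M')^{D'}$ is purely transcendental over
$L'^{D'}$. It shows first that one choice of $M$ is enough.

Fix a primitive $\zeta\in\mu_\ell$. For each vertex $v$ of depth $<h$, let $x_v$ be a nonzero
$k$-valued function on the children of $v$ which gets multiplied by $\zeta$ from one child to
the next. The group $W$ permutes the lines $kx_v$. Regard the $x_v$ as indeterminates, and let
$L_j$ be generated over $L$ by those of depth $<j$.

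The kernel $I_j$ of the action of $D$ on $L_j$ consists of the elements of $I$ fixing all
vertices of depth $\le j$; in particular $I_h=1$. As $I$ is special, $I_j$ is the product, over
the vertices $v$ of depth $j$, of the automorphism groups of the coloured subtrees with root $v$.
So it acts on the corresponding $x_v$ through a full product $\prod\mu_{e_v}$, with
$e_v\in\{1,\ell\}$, and $L_{j+1}^{I_j}=L_j(x_v^{e_v})$. The group $D/I_j$ acts faithfully on
$L_j$ and permutes the lines spanned by the $x_v^{e_v}$. Thus $L_{j+1}^D$ is purely
transcendental over $L_j^D$ for all $j<h$, and so is $L_h^D$ over $L^D$.
\end{proof}

For $Z$ quasi-projective, possibly singular, let $\Z_\tr(Z)\in\NST$ be the sheaf of finite
correspondences to $Z$. By \cite[Th. 6.7 and 6.8]{sv}, after inverting $p$, the finite
correspondences from a normal connected $U$ to $Z$ are the sections of the free qfh sheaf on $Z$,
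and also form the group completion of $\coprod_m\Hom(U,\Sym^mZ)$.

\begin{prop}\label{p2} Let $\sF$ be a birational sheaf of $\Z_{(\ell)}$-modules, $X$ a smooth
geometrically connected quasi-projective variety of positive dimension, and $m$ a power of
$\ell$. Let $Z=\Sym^m\cdots\Sym^mX$. Then $\Ext^i(\Z_\tr(Z),\sF)=0$ for $i>0$, and restriction to
the generic point gives $\Hom(\Z_\tr(Z),\sF)\simeq\sF(k(Z))$.
\end{prop}

\begin{proof} Put $H^i(Z)=\Ext^i(\Z_\tr(Z),\sF)$ for any $Z$, and define cohomology with supports
using the sheaves $\Z_\tr(Z)/\Z_\tr(U)$, $U$ open. This theory is homotopy invariant, because
$\sF$ is $\A^1$-local. It satisfies Nisnevich excision, because a finite scheme over a henselian
local scheme is a sum of henselian local schemes. We extend it by direct limits to varieties over
function fields. It has a coniveau spectral sequence \cite[\S1]{cthk}
\[E_1^{a,b}=\bigoplus_{z\in Z^{(a)}}H_z^{a+b}(Z)\Rightarrow H^{a+b}(Z),\]
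where $H^*_z(Z)$ only depends on the henselisation of $Z$ at $z$. For $Z$ integral, the column
$a=0$ is $\sF(k(Z))$, in degree $0$. We must show that the edge map to this column is bijective.

Our $Z$ is the quotient of $X^\Omega$, for a suitable $h$, by an iterated wreath product of
symmetric groups containing $W$. So $Z'=X^\Omega_{k(\mu_\ell)}/W\to Z$ is a finite map of normal
varieties, of degree prime to $\ell$. Its transpose makes $H^*(Z)$ a direct summand of $H^*(Z')$,
compatibly with restriction to open subsets of $Z$. So it suffices to treat $Z'$, and we may
assume $\mu_\ell\subset k$.

Call $(Y,D)$ a \emph{special pair} if $Y$ is a regular integral quasi-projective scheme over a
function field, and $D\subseteq W$ acts faithfully on $Y$ over this field with special inertia
groups at all points. The pair $(X^\Omega,W)$ is special. It is enough to prove that, for all
special pairs, $H^*_z(Y/D)=0$ at every point $z$ of codimension $c>0$. We argue by induction on
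$c$.

Let $y\in Y$ lie above $z$, with residue field $L$, maximal ideal $\mathfrak m$ and stabiliser
$D_y$. Then $\sO^h_z=(\sO^h_y)^{D_y}$ has residue field $K=L^{D_y}$, as $|D_y|$ is invertible.
Since $K/k$ is separably generated, $K$ lifts to $\sO^h_z$. This lift extends uniquely, hence
equivariantly, to $L\to\sO^h_y$. An equivariant splitting of
$\mathfrak m\sO_y^h\to\mathfrak m/\mathfrak m^2$ now identifies $\sO^h_y$ with the henselisation
at $0$ of the affine space $M=\Spec\Sym_L(\mathfrak m/\mathfrak m^2)$. Therefore
$H^*_z(Y/D)=H_0^*(C)$, where $C=M/D_y$ is a $K$-variety of dimension $c$.

The pair $(M,D_y)$ is special. Indeed, an inertia group $I'$ of $M$ is also the inertia group at
the generic point of the linear subspace $M^{I'}$. This point lifts to $\Spec\sO^h_y$, and the
image of such a lift in $Y$ has inertia group $I'$, because the formation of fixed loci commutes
with henselisation.

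By induction, the spectral sequence of $C$ has only the columns $0$ and $c$. Homotheties contract
$C$ to its vertex, so $H^*(C)=\sF(K)$ in degree $0$. By Lemma \ref{l6}, $\sF(K)\to\sF(K(C))$ is
bijective. So the edge map is bijective, and the column $c$ vanishes. In particular
$H^*_0(C)=0$.
\end{proof}

We next compute $\sF(k(Z))$ for $\sF=H/R$, by means of smooth models. Let $X$ be smooth,
connected and quasi-projective, with a rational base point $o$. Let $\sA_X$ be its Albanese
abelian variety, and put $N(X)=N(\sA_X)$. Over $k_s$, a unit on a product $X\times X'$ of such
varieties is a product of units on the factors (Rosenlicht), and by \cite[Ch. VI, \S2]{lang}
\[\Pic(X\times X')=\Pic(X)\oplus\Pic(X')\oplus\Hom(\sA_X,\sA_{X'}^\vee).\]

For $m\ge2$, let $V$ be an open subset of a linear representation of $\fS_m$, with free action,
a rational point, and complement of codimension $\ge2$. Put
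\[B_mX=(X^m\times V)/\fS_m,\]
and let $i:X\to B_mX$ be given by the first factor and the base points. Pulling back to $X^m$ and
taking the correspondence between the first two factors gives a map
$\beta:\Pic((B_mX)_s)\to N(X)$.

Let $H$ be a torus and $\sF=H/R$. By Lemma \ref{l1} a) and b), for any smooth connected $B$,
\begin{equation}\label{eq5}
\sF(B)=\Coker\big(H^1(B,P_{S_H})\to H^1(B,S_H)\big)
\end{equation}
(\'etale cohomology). Composing the type of a torsor with $\beta$ therefore defines
$\rho:\sF(B_mX)\to[\hat S_H,N(X)]$.

\begin{lemma}\label{l7} The map $i$ induces an isomorphism $\sA_X\simeq\sA_{B_mX}$. The map
$i^*:\sF(B_mX)\to\sF(X)$ is onto, and $\rho$ maps its kernel isomorphically onto
$[\hat S_H,N(X)]$.
\end{lemma}

\begin{proof} Write $B=B_mX$. An invariant pointed morphism from $X^m\times V$ to an abelian
variety or to $\G_m$ has the form $\sum a(x_j)$. This gives the first claim, and shows that $B_s$
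and $X_s$ have the same units.

The group $\Pic(B_s)$ classifies $\fS_m$-equivariant line bundles on $X_s^m$. The invariant
classes in $\Pic(X_s^m)$ form the group $\Pic(X_s)\oplus N(X)$. They all have equivariant
structures: this is clear for the first summand, and for the second it holds because a line
bundle on $X_s\times X_s$ rigidified along both axes has no automorphisms. The equivariant
structures on the trivial bundle are classified by $H^1(\fS_m,k_s[X^m]^*)=\Hom(\fS_m,k_s^*)$, by
Shapiro's lemma. This group is split off by the fibre at $(o,\dots,o)$. Hence
\[M:=\Ker(\Pic(B_s)\to\Pic(X_s))=N(X)\oplus\Hom(\fS_m,k_s^*).\]
The last summand is $0$ or $\Z/2$, so $[\hat S_H,M]=[\hat S_H,N(X)]$ by \eqref{eq1}.

For any torus $Q$, compare the Hochschild--Serre sequence
\[0\to H^1(\Gamma,Q(B_s))\to H^1(B,Q)\to\Hom_\Gamma(\hat Q,\Pic(B_s))\to H^2(\Gamma,Q(B_s))\]
with that of $X$. As $Q(B_s)=Q(X_s)$, the kernel of $i^*$ on $H^1(B,Q)$ is
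$\Hom_\Gamma(\hat Q,M)$. Moreover $i^*$ has a section which is natural in $Q$: it sends $\xi$ to
the descent of $\sum p_j^*\xi-(m-1)o^*\xi$. Now take $Q=P_{S_H}$ and $Q=S_H$, and use
\eqref{eq5}.
\end{proof}

\subsection{Fullness}\label{ssfull} Let $H$ be a torus, and let $\sF$ now be the $\ell$-primary
component of the torsion sheaf $H/R$. Let $\sE$ be an extension of $G$ by $\sF$ in $\NST$. Since
$H^1_{\mathrm{Nis}}(G,\sF)=0$, the identity of $G$ lifts to some $e\in\sE(G)$ with $e(0)=0$. Put
\[\delta(e)=e(x+y)-N_{L_2/K_2}e(x)\in\sF(K_2)=\sF(B_2G).\]
The last equality holds because $k(B_2G)/K_2$ is purely transcendental.

\begin{prop}\label{p3} We have $\Ext^i(G,\sF)=0$ for $i\ge2$. The class of $\sE$ in
$\Ext^1(G,\sF)$ is determined by $\rho\delta(e)\in[\hat S_H,N(G)]$.
\end{prop}

\begin{proof} For a pointed quasi-projective variety $X$, let $\SP(X)$ be the ind-scheme
$\varinjlim\Sym^mX$, and let $\sL(X)=(\Z_\tr(X)/\Z o)[1/p]$. Extend both functors to ind-schemes.
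By \cite{sv}, $\sL(X)$ is obtained from the presheaf of monoids $\SP(X)$ by completing it to a
group and inverting $p$.

The functor $\SP$ is a monad, and $G$ is an algebra over it. Put $X_n=\SP^n(G)$. The bar
construction $X_{\bullet+1}\to G$ is an augmented simplicial commutative monoid, which has an
extra degeneracy as a simplicial ind-scheme. A simplicial commutative monoid whose $\pi_0$ is a
group is weakly equivalent to its termwise group completion \cite[App. Q]{fm}. Hence the sheaves
$\sL_n=\sL(X_n)$ form a simplicial resolution of $G[1/p]$. It is a resolution in $\NST$: its maps
are additive and natural on normal schemes, and a finite correspondence becomes a sum of graphs
after a finite surjective base change, along which pull-back is injective.

Now $X_n$ is the direct limit of the $Z_{n,m}=(\Sym^m)^nG$, with $m>1$ a power of $\ell$. By the
no-name lemma, the natural map $(B_m)^nG\to Z_{n,m}$ induces a purely transcendental extension of
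function fields. So Proposition \ref{p2} gives
\[R\Hom(\Z_\tr(Z_{n,m}),\sF)=\sF((B_m)^nG).\]
For $2\le m\le m'$, using the same $V$ for both gives a map $(B_m)^nG\to(B_{m'})^nG$ above
$Z_{n,m}\to Z_{n,m'}$. It is bijective on $\sF$, by Lemma \ref{l7} and induction on $n$. Thus
$\sL_n$ has no higher $\Ext$ into $\sF$, and $\Ext^*(G,\sF)$ is the cohomology of the cosimplicial
group $C^n=\Hom(\sL_n,\sF)$. For any $m\ge2$, $C^n$ is the subgroup of $\sF((B_m)^nG)$ of sections
vanishing at the base point.

Let $C^{\bullet+1}$ be the shifted cosimplicial group, in which the coface $d^0$ and the
codegeneracy $s^0$ are forgotten. It is acyclic in positive degrees, and $d^0$ gives an exact
sequence of cosimplicial groups
\[0\to C^\bullet\to C^{\bullet+1}\to Q^\bullet\to0.\]
Here $Q^n\simeq\Ker(s^0:C^{n+1}\to C^n)$, and $s^0$ is restriction along $X_n\to\SP(X_n)$. By
Lemma \ref{l7}, $Q^n$ is the $\ell$-primary part of $[\hat S_H,N((B_m)^nG)]$. The total
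codegeneracy $Q^n\to Q^0$ is induced by $\SP(j)$, where $j:G\to X_n$ is the inclusion. This
inclusion lifts to a map $G\to(B_m)^nG$ which is an isomorphism on Albanese varieties. So
$Q^n\to Q^0$ is bijective for all $n$, and $Q^\bullet$ is constant. It follows that
$H^i(C^\bullet)=0$ for $i\ge2$.

Finally, $e$ defines a map $\sL_0\to\sE[1/p]$, and the class of $\sE$ is that of the cocycle
$e(d_1-d_0)\in C^1$. This cocycle is killed by $s^0$, and its image in $\sF(B_2G)$ is
$\delta(e)$. By Lemma \ref{l7}, it is determined by $\rho\delta(e)$.
\end{proof}

\begin{lemma}\label{l8} There is an admissible extension $\tilde G$ of $G$ such that every map
from a permutation lattice to $N(\tilde G)=N(G)$ lifts to $\sD(\tilde G)$.
\end{lemma}

\begin{proof} Choose $\mu:\hat Q\to N(G)$, with $\hat Q$ a permutation lattice, which is onto on
the invariants of every open subgroup of $\Gamma$. It suffices to lift $\mu$. As in Proposition
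\ref{p1}, choose a surjection $r:\hat P'\to\hat Q$ of permutation lattices such that $\mu r$ lifts
to $d':\hat P'\to\sD(G)$. Let $d:\Ker r\to\sD^0$ be the restriction of $d'$, and put
$\tilde G=G_d$. It is admissible over $G$, with kernel $P'/Q$.

If $Y\to G$ is the $P'$-torsor defined by $d'$, then $\tilde G=Y/Q$. The $Q$-torsor
$Y\to\tilde G$ induces the $P'$-torsor $Y\times_G\tilde G$, so its type lifts $\mu$. Take the
divisor of a section regular at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} c)] Choose $S=S_{T'}$ split by $E$. Multiplication by
$[E:k]$ on $S$ factors through the permutation torus $R_{E/k}S_E$, so it kills $\nu S$. By
\eqref{eq4} and Theorem \ref{t2} b), we only have to show that $\iota(\alpha)$ is a fraction for
every $\alpha\in\Hom(G,M[1])$, where $M$ is the $\ell$-primary component of $\nu S$ and
$\ell\ne p$. We may replace $G$ by the $\tilde G$ of Lemma \ref{l8}.

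Let $M_j$ be the truncation of $M$ with homology in degrees $0,\dots,j$. As smooth schemes have
finite Nisnevich cohomological dimension, $M$ is the homotopy limit of the $M_j$. Proposition
\ref{p3} applies to all $H_j(M)$. It shows that the transition maps are onto on the groups
$\Hom(G,M_j)$ and bijective on the groups $\Hom(G,M_j[1])$. The Milnor exact sequence gives
\[\Hom(G,M[1])\simeq\Ext^1(G,\sF),\]
where $\sF$ is the $\ell$-primary component of $S/R$.

Let $\sE$ be the extension corresponding to $\alpha$, and put
$\lambda=\rho\delta(e)\in[\hat S_S,N(G)]$. By the choice of $G$, the composite of
$\hat P_S\to\hat S_S$ with a representative of $\lambda$ lifts to $\tilde d:\hat P_S\to\sD$. Its
restriction $d:\hat S\to\sD^0$ has $\lambda(d)=\lambda$. Consider the push-out $\sE'$ of $G_d$
along $S\to\sF$. As $\sF$ is birational, $s_d$ extends to a section $e'\in\sE'(G)$, and
$\delta(e')$ is the $\ell$-primary part of the class of $\theta(d)$. By Lemma \ref{l1} b) and
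\eqref{eq2}, $\rho\delta(e')=\pm\lambda$. So $\alpha$ is, up to sign, the $\ell$-primary component
of $[G_d]$, by Proposition \ref{p3}. It is thus a multiple of $[G_d]$, and Lemma \ref{l5}
concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s4}

\subsection{A complex abelian surface} Let $\mathbf H$ be Hamilton's quaternions, with basis
$1,\qi,\qj,\qk$ and reduced trace $\Trd$. Put
\[\omega=\tfrac12(1+\qi+\qj+\qk),\qquad t=\qi+\qj,\qquad\sO=\Z[t]\simeq\Z[\sqrt{-2}].\]
Conjugation by $\omega$ permutes $\qi,\qj,\qk$ cyclically, and $\bar\omega\qi\omega=\qk$. Let
$\Lambda=\Z[\qi,\qj,\omega]$ be the Hurwitz order. Its dual for the trace form is
$\Lambda'=\Lambda t/2$, the set of $\frac12(a_0+a_1\qi+a_2\qj+a_3\qk)$ with $a_r\in\Z$ of even
sum.

Let $A_0=\mathbf H/\Lambda$, the complex structure being right multiplication by $t/\sqrt2$. The
units of $\Lambda$, in particular $\omega$ and the quaternion group $Q_8$, act on the left. The
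group $\Hom(A_0,A_0^\vee)$ consists of the integral bilinear forms on $\Lambda$ which are
invariant under the complex structure, and $\NS(A_0)$ consists of the alternating ones. Examples
are
\[h(x,y)=\tfrac12\Trd(\bar xyt),\qquad b_a(x,y)=\Trd(\bar xay)\quad(a\in\Lambda').\]
The form $h$ is alternating, unimodular and invariant under the units, and $h(x,xt)=-2x\bar x$.
So $\pm h$ is a principal polarisation. The form $b_a$ is alternating when $a$ lies in the lattice
$I$ of pure quaternions in $\Lambda'$. The units act on the $b_a$ by conjugation of $a$; so $Q_8$
acts through $V=Q_8/\{\pm1\}$.

\begin{lemma}\label{l9} a) $\NS(A_0)=\Z h\oplus I$.\\
b) If $e\in\NS(A_0)$ and $e(x,xt)$ is even for all $x\in\Lambda$, then $e$ lies in
$\Z h\oplus\Z b_\qi\oplus\Z b_\qj\oplus\Z b_\qk$.\\
c) No $Q_8$-invariant element of $\Pic(A_0)$ has as its class an odd multiple of $h$.
\end{lemma}

\begin{proof} a) By dimension, any $e\in\NS(A_0)$ is $ch+b_a$ with $c$ real and $a$ a real pure
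quaternion. We have $h(1,\qi)=-1$, $h(\omega,\qi\omega)=0$ and $b_a(1,\qi)=b_a(\omega,\qi\omega)$.
So $c=e(\omega,\qi\omega)-e(1,\qi)\in\Z$, and then $a\in I$.

b) Taking $x=1,\omega,\bar\omega$ shows that $a_1+a_2$, $a_2+a_3$ and $a_3+a_1$ are even. As
$a_1+a_2+a_3$ is even, so is each $a_r$.

c) By the Appell--Humbert theorem, such an element gives a $Q_8$-invariant map
$\chi:\Lambda\to\C^*$ with $\chi(x+y)=(-1)^{h(x,y)}\chi(x)\chi(y)$. Invariance under $-1$ gives
$\chi^2=1$. Then $\chi(\omega+\qi\omega)=1$, while $\chi(\qi+\qk)=-1$ because $h(\qi,\qk)=-1$.
But $\omega+\qi\omega=\qi+\qk$.
\end{proof}

Let $\sigma_1,\sigma_2$ generate $V$. Sending $1$ to $(\sigma_1-1,\sigma_2-1)$ gives an exact
sequence of lattices
\[0\to\Z[V]/\Z\to\Z[V]^2\to\hat S\to0.\]
Here $\hat S$ is flasque, since $\hat H^{-1}(V',\hat S)=H^1(V',\Z)=0$ for $V'\subseteq V$. For a
$V$-module $M$, $\Hom_V(\hat S,M)$ is the group of $1$-cycles of a complex computing $H_*(V,M)$.

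The lattice $I$ is isomorphic to the augmentation ideal of $\Z[V]$, as one sees from the orbit of
$(\qi+\qj+\qk)/4$. So $H_1(V,I)=H_2(V,\Z)=\Z/2$. Let $\lambda:\hat S\to I\subset\NS(A_0)$
represent the generator.

\begin{lemma}\label{l10} The class of $\lambda$ is nonzero in $[\hat S,\NS(A_0)]$ and zero in
$[\hat S,\Hom(A_0,A_0^\vee)]$. Moreover $\lambda$ lifts to a $Q_8$-map
$\tilde\lambda:\hat S\to\Pic(A_0)$.
\end{lemma}

\begin{proof} For a permutation lattice $M$, the group $H_1(V,M)$ is generated by corestrictions
from cyclic subgroups $V'$. But $H_1(V',I)=H_2(V',\Z)=0$. So $\lambda:\hat S\to I$ does not factor
through $M$, and the first claim follows from Lemma \ref{l9} a).

The inclusion $I\subset\Hom(A_0,A_0^\vee)$ factors through $\Lambda'$. This lattice is generated
by the six elements $\frac12(1\pm\qi)$, $\frac12(1\pm\qj)$, $\frac12(1\pm\qk)$, which $V$
permutes, and $V$ acts trivially on the relations between them. So $[\hat S,\Lambda']=0$ by
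\eqref{eq1}.

The classes of symmetric line bundles form a $V$-module, extension of $\NS(A_0)$ by
$A_0^\vee[2]\simeq\Lambda/2\Lambda$. The obstruction to lifting the cycle $\lambda$ is its image
under the boundary map
\[H_1(V,I)\to H_0(V,\Lambda/2\Lambda)=\Lambda/t\Lambda=\mathbf F_4.\]
This map commutes with $\omega$, which fixes the generator of $H_1(V,I)$ and no nonzero element
of $\mathbf F_4$. So it is $0$.
\end{proof}

\subsection{Twists} Let $\Pi=Q_8\times Q_8$ act faithfully on a purely transcendental function
field $E/\C$, and put $k=E^\Pi$. Let $A$ be the twist of $A_0$ by the first factor. Let $C$ be the
twist of $C_0=\Lambda\otimes_\sO A_0\simeq A_0^2$, where $\sO$ acts by right multiplications, the
first factor of $\Pi$ acts on $\Lambda$ and the second on $A_0$. As $E/\C$ is purely
transcendental, the invariants of $\Gamma_E=\operatorname{Gal}(k_s/E)$ in $\Pic(A_s)$ and
$\Pic(C_s)$ are $\Pic(A_0)$ and $\Pic(C_0)$.

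We let $\Gamma$ act on $\hat S$ through the first factor. Then $S=S_T$, where $T$ is the norm one
torus of a biquadratic extension. A map from $\hat S$ which factors through a permutation
$\Gamma$-lattice also factors through a permutation $V$-lattice, as one sees by taking invariants.

\begin{proof}[Proof of Theorem \ref{t3}] a) Choose a divisor $D$ of class $h$ on $A_E$, avoiding
$0$. Let $\hat H$ be the augmentation ideal of $\Z[\Pi]$, and define $d:\hat H\to\sD^0(A)$ by
$d(\gamma-1)=\gamma D-D$. Then $G=A_d\to A$ is admissible, with kernel $R_{E/k}\G_m/\G_m$.

Suppose the inverse operation is induced by $\tilde A\to G$, with $\tilde A$ an extension of $A$
by a permutation torus $Q$. This is a map over $A$, since $A/R=A$. So the type
$\hat H\to\Pic^0(A_s)$ of $G$ factors through $\hat Q$. As $H^1(\Gamma,\hat Q)=0$, the cocycle
$\gamma\mapsto\gamma D-D$ is a coboundary in $\Pic^0(A_s)$. Then $h$ lifts to $\Pic(A_s)^\Gamma$,
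contradicting Lemma \ref{l9} c).

b) On an abelian variety, torsors under a torus which are trivial at $0$ are classified by their
types, by the Hochschild--Serre sequence. Let $\xi$ be the $S$-torsor on $A$ of type
$\tilde\lambda$, and put
\[f_K(a)=a^*\xi\in H^1(K,S)=T(K)/R.\]
The type of $(p_1+p_2)^*\xi-p_1^*\xi-p_2^*\xi$ is the composite of $\lambda$ with
$\NS(A_0)\subset\Hom(A_0,A_0^\vee)\subset\Pic(A_s\times A_s)$. By Lemma \ref{l10}, this torsor is
induced from a torsor under a permutation torus. Its fibres are therefore trivial, and $f_K$ is
additive.

Let $d$ be the divisor of a pointed map $A\tto T$ representing $f(\eta)$. By Lemma \ref{l1} a)
and b), $\lambda(d)=\pm\lambda\ne0$. By Proposition \ref{p1}, the element \eqref{eq3} is nonzero.

c) The $Q_8$-equivariant endomorphisms of $A_0$ form the ring $\sO$, on which the Rosati
involution of $h$ is conjugation. So $\NS(C_0)^{1\times Q_8}$ is the lattice of $\sO$-valued
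hermitian forms $q$ on $\Lambda$, and the pull-back of $q$ by $a\mapsto x\otimes a$ is
$\pm q(x,x)h$. As $A_0=\Lambda\otimes_\sO(\C/\sO)$, the same $V$-lattice is $\NS(A_0)$; the
alternating form $e$ corresponding to $q$ satisfies $e(x,xt)=\pm q(x,x)$. By Lemma \ref{l10},
$\lambda$ thus defines a nonzero class in $[\hat S,N(C)]$.

Any map $\hat S\to\Pic(C_s)$ lands in $\Pic(C_0)^{1\times Q_8}$. By Lemma \ref{l9} c), the classes
of such line bundles have all $q(x,x)$ even. By Lemma \ref{l9} b) they lie in a direct sum of
lattices of rank $1$, to which \eqref{eq1} applies. Hence
\begin{equation}\label{eq6}
[\hat S,\Pic(C_s)]\to[\hat S,N(C)]\quad\text{is the zero map.}
\end{equation}

Let $\hat H$ now be the kernel of the surjection $\Z[\Pi]^2\to\hat S$, so that we may take
$S_H=S$. Lifting $\Z[\Pi]^2\to\hat S\by{\lambda}N(C)$ to $\sD(C)$ gives $d:\hat H\to\sD^0(C)$
with $\lambda(d)=\lambda$. The map $G=C_d\to C$ is onto on $K$-points by Lemma \ref{l1} a). A
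right inverse commuting with norms would be represented by a pointed rational section $u$ with
$\lambda(\dv u)=0$, by \eqref{eq3} and Proposition \ref{p1}. Then $\lambda=\lambda(d-\dv u)$. But
$d-\dv u$ is the divisor of $s_d-u:C\tto H$, so this class comes from $[\hat S,\Pic(C_s)]$ by
Lemma \ref{l1} b). This contradicts \eqref{eq6}.
\end{proof}

\section{Two open questions}

\begin{qn} Is $\sS\to\DM_-^\eff$ full over every perfect field?
\end{qn}

The argument above inverts $p$ twice: to describe finite correspondences by symmetric powers, and
to linearise group actions in Proposition \ref{p2}. The remainder of the proof would go through
if Proposition \ref{p3} held for $\ell=p$.

\begin{qn} Can the kernel in Theorem \ref{t2} b) be nonzero?
\end{qn}

In characteristic $0$, the proof of Theorem \ref{t2} c) identifies it with
$\Ext^1(G,S_{T'}/R)$. Theorem \ref{t3} c) shows that $\Ext^1(G,H/R)$ can be nonzero for a torus
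$H$; the issue is whether this can happen with $H$ flasque.

\begin{thebibliography}{II}
\bibitem{cthk} J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn {\it The Bloch--Ogus--Gabber
theorem}, Fields Inst. Commun. {\bf 16}, Amer. Math. Soc., 1997, 31--94.
\bibitem{cts} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc {\it La $R$-\'equivalence sur les tores},
Ann. Sci. \'Ec. Norm. Sup. {\bf 10} (1977), 175--230.
\bibitem{cts2} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc {\it Principal homogeneous spaces under
flasque tori; applications}, J. Algebra {\bf 106} (1987), 148--205.
\bibitem{fm} E. Friedlander, B. Mazur {\it Filtrations on the homology of algebraic varieties},
with an appendix by D. Quillen, Mem. Amer. Math. Soc. {\bf 110} (1994), no. 529.
\bibitem{kahn} B. Kahn {\it Algebraic tori as Nisnevich sheaves with transfers}, Ann. Fac. Sci.
Toulouse Math. {\bf 23} (2014), 699--715. Numbering as in {\tt arXiv:1107.4938} (March 2012).
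\bibitem{ks} B. Kahn, R. Sujatha {\it Birational motives, II: triangulated birational motives},
Int. Math. Res. Not. (2017); {\tt arXiv:1506.08385}.
\bibitem{lang} S. Lang {\it Abelian varieties}, Interscience, 1959.
\bibitem{mv} S. Molokov, V. Vologodsky {\it On the weight zero motivic cohomology},
{\tt arXiv:2411.18274}.
\bibitem{mumford} D. Mumford {\it Abelian varieties}, Oxford University Press, 1970.
\bibitem{ps} B. Poonen, M. Stoll {\it The Cassels--Tate pairing on polarized abelian varieties},
Ann. of Math. {\bf 150} (1999), 1109--1149.
\bibitem{sv} A. Suslin, V. Voevodsky {\it Singular homology of abstract algebraic varieties},
Invent. Math. {\bf 123} (1996), 61--94.
\bibitem{voetri} V. Voevodsky {\it Triangulated categories of motives over a field}, Ann. Math.
Studies {\bf 143}, Princeton University Press, 2000, 188--238.
\bibitem{voeslice} V. Voevodsky {\it On the zero slice of the sphere spectrum}, Proc. Steklov
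Inst. Math. {\bf 246} (2004), 93--102.
\end{thebibliography}
\end{document}
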